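\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
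\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Banach space that is not a unique predual under any norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every separable Banach space can be renormed so as to become the strongly unique isometric predual of its dual. We show that, under the continuum hypothesis, this fails for general Banach spaces. We construct a predual $X$ of $\ell_1(\omega_1)$ such that, for every equivalent norm on $X$, the dual space has $2^{\omega_1}$ pairwise non-isomorphic isometric preduals, and a surjective isometry that is not weak$^*$ continuous. Moreover, no non-separable subspace of a quotient of $X$ is isomorphic to a unique predual. Together with a theorem of Todorcevic, this shows that the usual axioms of set theory do not decide whether every Banach space of density $\omega_1$ is isomorphic to a unique predual.
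\end{abstract}

\maketitle

\section*{Introduction}

A Banach space $X$ is a \emph{unique predual} if every Banach space whose dual is linearly isometric to $X^*$ is itself linearly isometric to $X$. It is a \emph{strongly unique predual} if each linear isometry of $X^*$ onto a dual space $Y^*$ is the adjoint of an isometry of $Y$ onto $X$. The standard reference for both notions is Godefroy's survey \cite{Godefroy}. Strong uniqueness is known for preduals of von Neumann algebras \cite{Sakai} and for separable L-embedded spaces \cite{Pfitzner}. For Lipschitz-free spaces it was studied by Weaver \cite{Weaver}, proved over finite-dimensional convex sets by Aliaga and Vico \cite{AV}, and then established over all metric spaces by Aliaga, C\'uth and Vico \cite{ACV}.

Although these notions are isometric, there are isomorphic properties that imply them. A space with the Radon-Nikod\'ym property, or with property (X) of Godefroy and Talagrand, is a strongly unique predual for all of its equivalent norms (see \cite{Godefroy}). Failure of uniqueness looks far more fragile. The space $c_0$ is not a unique predual, but the counterexample to Weaver's hyperplane lemma given in \cite[Theorem 1]{AV} is a renorming of $c_0$ that is a strongly unique predual. In fact, any locally uniformly rotund norm has this effect \cite{Godefroy}, so all separable spaces and all weakly compactly generated spaces admit such a renorming. This leads to a basic question about the scope of the theory: \emph{is every Banach space isomorphic to a unique predual?} In other words, can the isomorphic structure of a space force its dual to have a second isometric predual?

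We show that it can, assuming the continuum hypothesis (CH). To our knowledge, no example was previously known under any set-theoretic assumption, even for strong uniqueness.

\begin{theorem}
\label{th:1}
Assume CH. There is a non-separable Banach space $X$, with $X^*$ isometric to $\ell_1(\omega_1)$, that has the following property. Let $W$ be any non-separable Banach space isomorphic to a subspace of a quotient of $X$. Then
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $W^*$ has an isometric predual isomorphic to $W_0\oplus c_0(\omega_1)$ for some separable space $W_0$, whereas $W$ contains no isomorphic copy of $c_0(\omega_1)$,
\item some linear isometry of $W^*$ onto itself is not weak$^*$ continuous, and
\item if $W$ is isomorphic to $X$, then $W^*$ has $2^{\omega_1}$ pairwise non-isomorphic isometric preduals.
\end{enumerate}
In particular, $W$ is not a unique predual.
\end{theorem}

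Thus a subspace of a quotient of $X$ can be renormed to be a unique predual exactly when it is separable. The cardinal in (c) is the largest possible, since every predual of $W^*$ has density at most $\omega_1$. Part (b) should be compared with the theorem of Jarosz \cite{Jarosz} that every Banach space has an equivalent norm whose only isometries are the trivial ones: no renorming of $X$ achieves this for the dual norm. If one gives up (b), then $X$ can be taken to be a space of continuous functions; see Remark \ref{rm:CK}.

Some additional axiom is needed in Theorem \ref{th:1}. Recall that a \emph{biorthogonal system} in $X$ is a family $(x_i,f_i)_{i\in I}$ in $X\times X^*$ with $f_i(x_i)=1$ and $f_i(x_j)=0$ for $i\neq j$. It is \emph{bounded} if $\sup_i\norm{x_i}\norm{f_i}<\infty$.

\begin{theorem}
\label{th:2}
If a Banach space $X$ has a bounded biorthogonal system of cardinality $\dens X$, then $X$ is isomorphic to a strongly unique predual. Under Martin's Maximum, every Banach space of density at most $\omega_1$ is isomorphic to a strongly unique predual.
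\end{theorem}

Granted the consistency of Martin's Maximum, the question above is therefore undecidable in ZFC for spaces of density $\omega_1$, for both notions of uniqueness. We claim little novelty for Theorem \ref{th:2}. It combines the renorming method of Godun and Troyanski \cite{GT}, a criterion of Godefroy, and Todorcevic's theorem on uncountable biorthogonal systems \cite{Todorcevic}.

By Theorem \ref{th:2}, the space in Theorem \ref{th:1} has no uncountable biorthogonal system. The first non-separable spaces of that kind are due to Kunen (see \cite[\S 7]{Negrepontis}) and Shelah \cite{Shelah}, and many others were obtained through forcing by Lopez-Abad and Todorcevic \cite{LT}. They are the closest precedents of our example. Kunen's space is known to lack several kinds of good norms, such as norms with the Mazur intersection property, and all of its dual balls are weak$^*$ separable \cite{GJMMP,JM}. Results of this type obstruct the usual way of renorming a space into a unique predual, but they do not supply a second predual. Indeed, $L_1[0,1]$ is a strongly unique predual although its ball has no extreme points.

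From Kunen's method \cite{JKR,Negrepontis} we borrow the idea of a recursion of length $\omega_1$ that is guided by a separable metric topology. The new ingredient is Proposition \ref{pr:main}. It says that any given dual ball remains weak$^*$ compact if the recursion is interrupted at a sufficiently late countable stage and then continued in an arbitrary admissible way. Each continuation then yields an isometric predual.

Sections \ref{sec:1} and \ref{sec:2} can be read in either order. All Banach spaces are real, subspaces are closed, and $B_X$ stands for the closed unit ball of $X$.

\section{Proof of Theorem 1}
\label{sec:1}

We identify each ordinal with the set of its predecessors. The indicator function of $A\subset\omega_1$ is $\one_A$, and $e_\alpha=\one_{\set{\alpha}}$. For $\mu\in\ell_1(\omega_1)$ and $x\in\ell_\infty(\omega_1)$ we write $\duality{\mu,x}=\sum_\alpha\mu(\alpha)x(\alpha)$, and we use the same notation for arbitrary $x\in\RR^{\omega_1}$ when $\mu$ has finite support. For $A\subset\omega_1$, we regard $\ell_1(A)$ and $c_0(A)$ as spaces of functions on $\omega_1$ that vanish outside $A$.

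Fix distinct points $r_\alpha$, $\alpha<\omega_1$, of the Cantor set $\set{0,1}^\omega$ such that $\set{r_n:n<\omega}$ is dense. For $\beta<\omega_1$ and $k<\omega$, the set
$$
N(\beta,k)=\set{\alpha<\omega_1 \,:\, \text{$r_\alpha$ and $r_\beta$ have the same first $k$ coordinates}}
$$
will be called a \emph{cylinder} of level $k$. There are countably many cylinders, two cylinders of the same level are equal or disjoint, and $N(\beta,k)$ decreases to $\set{\beta}$ as $k\to\infty$. Given a cylinder $N$, let $\HH(N)$ be the set of all functions $h:\omega_1\to\set{-1,0,1}$ that vanish outside $N$.

We first describe a large class of preduals of $\ell_1(\omega_1)$. It will contain both $X$ and its competitors.

\begin{definition}
\label{def:admissible}
Let $\gamma\leq\omega_1$ and let $u=(u_\beta)_{\beta<\gamma}$ be a family of functions $\omega_1\to\set{-1,0,1}$. Put $u_\beta^k=u_\beta\one_{N(\beta,k)}$, and for $\beta\leq\gamma$ let $S_\beta$ be the linear span over $\QQ$ of $\set{u_\alpha:\alpha<\beta}$. The family is \emph{admissible} if, for every $\beta<\gamma$,
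\begin{enumerate}[label={\upshape{(A\arabic*)}}]
\item $u_\beta(\beta)=1$ and $u_\beta(\alpha)=0$ for all $\alpha>\beta$, and
\item $u_\beta-u_\beta^k\in S_\beta$ for all $k$.
\end{enumerate}
When $\gamma=\omega_1$, the closed linear span of the family in $\ell_\infty(\omega_1)$ is denoted by $X_u$.
\end{definition}

Note that the elements of $S_\beta$ vanish outside $\beta$, and that $u_\beta^k\in S_{\beta+1}$.

\begin{lemma}
\label{lm:basic}
Let $(u_\beta)_{\beta<\gamma}$ be admissible and let $N$ be a cylinder.
\begin{enumerate}[label={\upshape{(\roman*)}}]
\item If $w\in S_\gamma$ then $w\one_N\in S_\gamma$.
\item If $w\in S_\gamma$ and $\gamma\leq a<\omega_1$, then $w$ vanishes on $N(a,k)$ for all large $k$.
\item If $h\in\HH(N)$ and $A\subset\gamma$ is finite, then some $q\in S_\gamma\cap\HH(N)$ agrees with $h$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove (i) and (ii) for $w=u_\beta$, which we do by induction on $\beta<\gamma$. Write $u_\beta=(u_\beta-u_\beta^k)+u_\beta^k$. By (A2), the induction hypothesis applies to the first summand for any $k$. For (i), let $k$ be the level of $N$, so that $u_\beta^k\one_N$ is either $u_\beta^k$ or $0$. For (ii), choose $k$ with $a\notin N(\beta,k)$, so that $u_\beta^k$ vanishes on $N(a,k)$.

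For (iii), take $q=\sum_{\alpha\in A\cap N}h(\alpha)u_\alpha^k$, where $k$ exceeds the level of $N$ and is so large that the cylinders $N(\alpha,k)$, $\alpha\in A$, are pairwise disjoint.
\end{proof}

\begin{lemma}
\label{lm:dual}
If $u=(u_\beta)_{\beta<\omega_1}$ is admissible, then the pairing $\duality{\cdot,\cdot}$ identifies $X_u^*$ isometrically with $\ell_1(\omega_1)$.
\end{lemma}

\begin{proof}
Let $\phi\in X_u^*$. For fixed $\beta$, the functions $u_\beta^k-u_\beta^{k+1}\in B_{X_u}$ have disjoint supports. Hence $\sum_k|\phi(u_\beta^k-u_\beta^{k+1})|\leq\norm{\phi}$, and
$$
\mu_\phi(\beta)=\lim_k\phi(u_\beta^k)
$$
exists. If $A\subset\omega_1$ is finite, the functions $u_\beta^k$, $\beta\in A$, also have disjoint supports for large $k$, so $\sum_{\beta\in A}\abs{\mu_\phi(\beta)}\leq\norm{\phi}$. Thus $\phi\mapsto\mu_\phi$ is a linear contraction from $X_u^*$ to $\ell_1(\omega_1)$. Since $u_\beta^k\to e_\beta$ pointwise and boundedly, it is a left inverse of the contraction $\mu\mapsto\duality{\mu,\cdot}$.

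It remains to see that it is injective. Suppose that $\mu_\phi=0$. If $\phi$ vanishes on $S_\beta$, then (A2) gives $\phi(u_\beta)=\phi(u_\beta^k)$ for every $k$, and so $\phi(u_\beta)=\mu_\phi(\beta)=0$. By transfinite induction, $\phi=0$.
\end{proof}

Each $X_u$ is non-separable, as $\norm{u_\alpha-u_\beta}_\infty\geq 1$ for $\alpha\neq\beta$. We write $\tau_u$ for the weak$^*$ topology that $X_u$ induces on $\ell_1(\omega_1)$.

\bigskip

We assume CH for the rest of this section, and use it to select one particular admissible family. Say that $C\subset\RR^{\omega_1}$ is \emph{determined below $\beta$} if membership of a function in $C$ depends only on its restriction to $\beta$. Let $\CC$ be the collection of all subsets of $\RR^{\omega_1}$ that are closed in the product topology and determined below some countable ordinal. For $C\in\CC$, $c\in\QQ$ and a cylinder $N$, put
$$
C[c,N]=\set{z\in\RR^{\omega_1} \,:\, z+ch\in C \text{ for all } h\in\HH(N)} .
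$$
This is an intersection of translates of $C$, so it is closed, and it is determined below $\beta$ whenever $C$ is.

For countable $\beta$ the space $\RR^\beta$ is second countable, so it has at most continuum many closed subsets. By CH, we may list $\CC$ in order type $\omega_1$. Let $\CC_\beta$ be the smallest collection that is stable under all operations $C\mapsto C[c,N]$, contains $\RR^{\omega_1}$, and contains those of the first $\beta$ sets of the list that are determined below $\beta$. Then each $\CC_\beta$ is countable, its members are determined below $\beta$, and the collections $\CC_\beta$ increase with union $\CC$.

\begin{lemma}
\label{lm:generic}
There is an admissible family $(u_\beta)_{\beta<\omega_1}$ with the following property. Suppose that $\beta<\omega_1$, $C\in\CC_\beta$, $y\in S_\beta$ and $c\in\QQ$, and that $x=y+cu_\beta$ belongs to $C$. Then
\begin{equation}
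\label{eq:generic}
x-cu_\beta^k\in C[c,N(\beta,k)] \qquad\text{for all large $k$.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that an admissible family $(u_\alpha)_{\alpha<\beta}$ has been constructed. Enumerate $\CC_\beta\times S_\beta\times\QQ$ as $(C_n,y_n,c_n)_{n<\omega}$, and abbreviate $N_k=N(\beta,k)$. We will choose integers $0=k_0<k_1<\cdots$ and functions $q_n\in S_\beta\cap\HH(N_{k_n})$ such that $q_n$ vanishes on $N_{k_{n+1}}$. Assume that $k_n$ and $q_0,\dots,q_{n-1}$ are known, and let $p_n=\sum_{j<n}q_j$.

\emph{Case 1: $y_n+c_np_n\in C_n[c_n,N_{k_n}]$.} We set $q_n=0$ and $k_{n+1}=k_n+1$.

\emph{Case 2: there is $h\in\HH(N_{k_n})$ such that $z=y_n+c_n(p_n+h)\notin C_n$.} As $C_n$ is closed and determined below $\beta$, there is a finite set $A\subset\beta$ such that no function agreeing with $z$ on $A$ lies in $C_n$. By Lemma \ref{lm:basic}(iii), pick $q_n\in S_\beta\cap\HH(N_{k_n})$ that agrees with $h$ on $A$. By Lemma \ref{lm:basic}(ii), pick $k_{n+1}>k_n$ such that $N_{k_{n+1}}$ meets neither $A$ nor the support of $q_n$.

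The functions $q_n$ have pairwise disjoint supports contained in $\beta$, so the pointwise sum
$$
u_\beta=e_\beta+\sum_{n<\omega}q_n
$$
takes values in $\set{-1,0,1}$ and satisfies (A1). We have $u_\beta-u_\beta^{k_n}=p_n$. For $k\leq k_n$ it follows that $u_\beta-u_\beta^k=p_n-p_n\one_{N_k}$, which is in $S_\beta$ by Lemma \ref{lm:basic}(i). This gives (A2).

Now let $(C,y,c)=(C_n,y_n,c_n)$ and suppose that $x=y+cu_\beta\in C$. Case 2 cannot have occurred at step $n$, for then $u_\beta$ would agree with $p_n+h$ on $A$, and $x$ would agree with $z$ on $A$. So Case 1 occurred, which says that $x-cu_\beta^{k_n}\in C[c,N_{k_n}]$. If $k\geq k_n$ and $h\in\HH(N_k)$, then $u_\beta^{k_n}-u_\beta^k+h\in\HH(N_{k_n})$, and therefore
$$
x-cu_\beta^k+ch=(x-cu_\beta^{k_n})+c\,(u_\beta^{k_n}-u_\beta^k+h)\in C .
$$
This proves \eqref{eq:generic}.
\end{proof}

From now on, $u$ is the family given by Lemma \ref{lm:generic} and the sets $S_\beta$ refer to it. We put
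$$
X=X_u \qquad\text{and}\qquad S=S_{\omega_1} ,
$$
so that $S$ is norm dense in $X$. By iterating \eqref{eq:generic}, we can free a vector of $C$ from all the generators that were built after $C$ entered the construction.

\begin{lemma}
\label{lm:decomposition}
Let $\delta<\omega_1$, $C\in\CC_\delta$ and $x\in S\cap C$, and let $A\subset\omega_1$ be finite. Then we may write
\begin{equation}
\label{eq:decomposition}
x=w+\sum_{\beta\in\Delta}c_\beta u_\beta^{k_\beta}
\end{equation}
with $w\in S_\delta$, a finite set $\Delta\subset[\delta,\omega_1)$, rationals $c_\beta$ and integers $k_\beta$, in such a way that
\begin{enumerate}[label={\upshape{(\roman*)}}]
\item $N(\beta,k_\beta)\cap A\subset\set{\beta}$ for every $\beta\in\Delta$, and
\item $w+\sum_{\beta\in\Delta}c_\beta h_\beta\in C$ for every choice of $h_\beta\in\HH(N(\beta,k_\beta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $\gamma\geq\delta$ that the statement holds, with $\Delta\subset[\delta,\gamma)$, for all $C\in\CC_\delta$ and all $x\in S_\gamma\cap C$. For $\gamma=\delta$ take $w=x$ and $\Delta=\varnothing$. Limit steps are immediate. If $\gamma=\beta+1$ with $\beta\geq\delta$, write $x=y+c_\beta u_\beta$ with $y\in S_\beta$. Since $C\in\CC_\beta$, Lemma \ref{lm:generic} provides $k_\beta$ such that $N(\beta,k_\beta)\cap A\subset\set{\beta}$ and
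$$
x'=x-c_\beta u_\beta^{k_\beta}\in C'=C[c_\beta,N(\beta,k_\beta)] .
$$
Here $x'\in S_\beta$ by (A2), and $C'\in\CC_\delta$. Apply the induction hypothesis to $x'$ and $C'$, and add $\beta$ to the resulting set $\Delta$. Property (ii) follows from the definition of $C'$.
\end{proof}

With the convention that $c_a=0$ for $a\notin\Delta$, property (i) and (A1) give
\begin{equation}
\label{eq:values}
x(a)=w(a)+c_a \qquad\text{for all } a\in A .
\end{equation}

We come to the main step. Its first part is the analogue for $X$ of the weak$^*$ separability of the dual balls of Kunen's space. The other two parts will produce isometries and preduals, respectively.

\begin{proposition}
\label{pr:main}
Let $G\subset\ell_1(\omega_1)$ be non-empty, absolutely convex and $\tau_u$-compact. Then the following hold for all sufficiently large $\delta<\omega_1$.
\begin{enumerate}[label={\upshape{(\roman*)}}]
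\item $G\cap\ell_1(\delta)$ is $\tau_u$-dense in $G$.
\item If $m:\omega_1\to\set{-1,0,1}$ is equal to $1$ on $\delta$, then $m\mu\in G$ for all $\mu\in G$.
\item If $v=(v_\beta)_{\beta<\omega_1}$ is admissible and $v_\beta=u_\beta$ for all $\beta<\delta$, then $G$ is $\tau_v$-compact.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first three steps we assume that $G$ is a norm neighborhood of $0$. Then $G$ is the dual ball of an equivalent norm on $X$, whose unit ball is
$$
P=\set{x\in X \,:\, \duality{\mu,x}\leq 1 \text{ for all }\mu\in G} .
$$
Let $D$ consist of the finitely supported, rational-valued elements of $G$. Since $G$ and $P$ are the norm closures of their interiors, $D$ is norm dense in $G$ and $S\cap P$ is norm dense in $P$. For $\gamma<\omega_1$ let
$$
P_\gamma=\set{z\in\RR^{\omega_1} \,:\, \duality{\mu,z}\leq 1 \text{ for all }\mu\in D\cap\ell_1(\gamma)} .
$$
These sets belong to $\CC$, decrease with $\gamma$, and contain $P$.

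\medskip
\emph{Step 1: there is $\gamma<\omega_1$ such that}
\begin{equation}
\label{eq:norming}
S\cap P_\gamma\subset P .
\end{equation}
Choose countable ordinals $\gamma_0<\gamma_1<\cdots$ such that $P_{\gamma_n}\in\CC_{\gamma_{n+1}}$ and the following holds.
\begin{itemize}
\item[$(*)$] Let $\nu\in\ell_1(\gamma_n)$ be finitely supported and rational-valued, let $t_1,\dots,t_p\in\QQ$, and let $N_1,\dots,N_p$ be cylinders. If there are $b_i\in N_i$ with $\nu+\sum_it_ie_{b_i}\in D$, then there are such $b_i$ below $\gamma_{n+1}$.
\end{itemize}
This is possible because, once $\gamma_n$ is known, $(*)$ involves only countably many choices of data. Put $\gamma=\sup_n\gamma_n$.

Let $x\in S\cap P_\gamma$ and $\mu\in D$. We must show that $\duality{\mu,x}\leq 1$. Let $A=\supp\mu$, and write
$$
\mu=\nu+\sum_{i=1}^pt_ie_{a_i} ,
$$
where $\nu=\mu\one_\gamma$ and $a_1,\dots,a_p$ are the distinct elements of $A\setminus\gamma$. Fix $n$ with $\nu\in\ell_1(\gamma_n)$. The set $C=P_{\gamma_{n+1}}$ contains $x$ and belongs to $\CC_\gamma$, so Lemma \ref{lm:decomposition} gives a decomposition \eqref{eq:decomposition} with $w\in S_\gamma$ and $\Delta\subset[\gamma,\omega_1)$. Choose $k$ larger than all the $k_\beta$, such that the cylinders $N(a,k)$, $a\in A$, are pairwise disjoint and $w$ vanishes on each $N(a_i,k)$. The last requirement can be met by Lemma \ref{lm:basic}(ii). By $(*)$, there are $b_i\in N(a_i,k)$ such that
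$$
\mu'=\nu+\sum_{i=1}^pt_ie_{b_i}\in D\cap\ell_1(\gamma_{n+1}) .
$$
Apply Lemma \ref{lm:decomposition}(ii) with $h_{a_i}=e_{b_i}$ for those $a_i$ that lie in $\Delta$, and with all other $h_\beta$ equal to $0$. We obtain
$$
z=w+\sum_{i=1}^pc_{a_i}e_{b_i}\in P_{\gamma_{n+1}} .
$$
The points $b_i$ are distinct and lie outside $\supp\nu$, and $w(b_i)=w(a_i)=0$. So \eqref{eq:values} shows that $z=w=x$ on $\supp\nu$ and that $z(b_i)=c_{a_i}=x(a_i)$. Hence $\duality{\mu,x}=\duality{\mu',z}\leq 1$, and \eqref{eq:norming} is proved.

This gives (i) for every $\delta\geq\gamma$. Indeed, suppose that some $\mu\in G$ lies outside the $\tau_u$-closure of $G\cap\ell_1(\gamma)$. By the Hahn-Banach theorem and the density of $S$, there is $x\in S$ with $\duality{\mu,x}>1$ and $\duality{\lambda,x}\leq 1$ for all $\lambda\in G\cap\ell_1(\gamma)$. This contradicts \eqref{eq:norming}.

\medskip
\emph{Step 2: producing elements of the bidual ball.} Fix any $\delta\geq\gamma$ so large that $P_\gamma\in\CC_\delta$, and consider the bounded set
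$$
G^\circ=\set{z\in\ell_\infty(\omega_1) \,:\, \duality{\mu,z}\leq 1\text{ for all }\mu\in G} .
$$
Given $x\in S\cap P$ and a finite set $A\subset\omega_1$, decompose $x$ by Lemma \ref{lm:decomposition} with $C=P_\gamma$. We claim that
\begin{equation}
\label{eq:bidual}
w+\sum_{\beta\in\Delta}c_\beta h_\beta\in G^\circ \qquad\text{whenever } h_\beta\in\HH(N(\beta,k_\beta)) .
\end{equation}
It is enough to test against $\mu\in D$. By Lemma \ref{lm:basic}(iii), we may replace each $h_\beta$ with an element of $S\cap\HH(N(\beta,k_\beta))$ without changing its values on $\supp\mu$. The modified vector lies in $S\cap P_\gamma$ by Lemma \ref{lm:decomposition}(ii), hence in $P$ by \eqref{eq:norming}. So its pairing with $\mu$ is at most $1$, as claimed.

\medskip
\emph{Step 3: proof of (ii) and (iii).} Let $m$ be as in (ii), and let $x\in S\cap P$ be decomposed as in Step 2. Since $w$ vanishes outside $\delta$, we have
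$$
mx=w+\sum_{\beta\in\Delta}c_\beta\, mu_\beta^{k_\beta} ,
$$
which belongs to $G^\circ$ by \eqref{eq:bidual}. Thus $\duality{m\mu,x}=\duality{\mu,mx}\leq 1$ for all $\mu\in G$ and $x\in S\cap P$, and so $m\mu\in G$.

Now let $v$ be as in (iii), and let $\mu\in\ell_1(\omega_1)\setminus G$. Pick $x\in S\cap P$ with $\duality{\mu,x}>1$. For each finite set $A$, decompose $x$ as in Step 2 and put
$$
z_A=w+\sum_{\beta\in\Delta}c_\beta v_\beta^{k_\beta} .
$$
Then $z_A\in X_v$, because $w\in S_\delta$ and the families $u$ and $v$ agree below $\delta$. Also $z_A\in G^\circ$ by \eqref{eq:bidual}. Finally, for $a\in A$ we have $z_A(a)=w(a)+c_a=x(a)$, by Lemma \ref{lm:decomposition}(i) and \eqref{eq:values}. The vectors $z_A$ are uniformly bounded and $\mu$ is summable, so $\duality{\mu,z_A}>1$ when $A$ is large enough. Thus an element of $X_v$ separates $\mu$ from $G$. Consequently $G$ is $\tau_v$-closed and, being bounded, $\tau_v$-compact.

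\medskip
\emph{Step 4: the general case.} The previous steps apply to each of the sets $G_n=G+\frac1nB_{\ell_1(\omega_1)}$, and all sufficiently large $\delta<\omega_1$ work for every $n$ simultaneously. Properties (ii) and (iii) pass to $G=\bigcap_nG_n$. Let $K$ be the $\tau_u$-closure of $G\cap\ell_1(\delta)$. Multiplying by $\one_\delta$ and using (ii) for $G$, we see that $G_n\cap\ell_1(\delta)$ is contained in the $\tau_u$-compact set $K+\frac1nB_{\ell_1(\omega_1)}$. By (i) for $G_n$, that set contains $G_n$ and hence $G$. Letting $n\to\infty$ gives $G=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The space $X$ is non-separable, and $X^*=\ell_1(\omega_1)$ by Lemma \ref{lm:dual}. We may assume that $W$ is $E/F$ with an equivalent norm, where $F\subset E\subset X$ are subspaces. Consider their annihilators $U=F^\perp$ and $V=E^\perp$ in $\ell_1(\omega_1)$. The natural map $Q:U\to W^*$ is weak$^*$ continuous and onto, and its kernel is $V$. By the open mapping theorem, for large $L$ the absolutely convex $\tau_u$-compact set
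$$
G=LB_U\cap Q^{-1}(B_{W^*})
$$
satisfies $Q(G)=B_{W^*}$. Fix $\delta\geq\omega$ for which Proposition \ref{pr:main} holds for the three sets $G$, $B_U$ and $B_V$, and let $\Gamma=[\delta,\omega_1)$.

By Proposition \ref{pr:main}(ii), $U$ and $V$ are invariant under multiplication by $\one_\delta$, and by $1-e_\alpha$ for each $\alpha\in\Gamma$. It follows that
\begin{equation}
\label{eq:split}
U=U_0\oplus\ell_1(\Gamma_U) \qquad\text{and}\qquad V=V_0\oplus\ell_1(\Gamma_V) ,
\end{equation}
where $U_0=U\cap\ell_1(\delta)$ and $\Gamma_U=\set{\alpha\in\Gamma:e_\alpha\in U}$, and similarly for $V$. Put $J=\Gamma_U\setminus\Gamma_V$. The non-separable space $W^*$ is isomorphic to $(U_0/V_0)\oplus\ell_1(J)$, and $U_0$ is separable, so $J$ has cardinality $\omega_1$. Moreover, by Proposition \ref{pr:main}(i),
\begin{equation}
\label{eq:dense}
Q(U_0) \text{ is norm separable and $\sigma(W^*,W)$-dense in } W^* .
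\end{equation}

\medskip
(a) Let $v_\beta=u_\beta$ for $\beta<\delta$ and $v_\beta=e_\beta$ for $\beta\in\Gamma$. This family is admissible, and
$$
X_v=X_\delta\oplus_\infty c_0(\Gamma) ,
$$
where $X_\delta$ is the norm closure of $S_\delta$. By Proposition \ref{pr:main}(iii) and the Krein-\v{S}mulyan theorem, $U$ and $V$ are $\tau_v$-closed. Let $F'\subset E'$ be their respective preannihilators in $X_v$, and put $W'=E'/F'$. The dual of $W'$ is $U/V$, which we identify isomorphically with $W^*$ by means of $Q$. Under this identification, $Q$ is continuous from $\tau_v$ to $\sigma(W^*,W')$. As $G$ is $\tau_v$-compact, $B_{W^*}=Q(G)$ is $\sigma(W^*,W')$-compact. By the bipolar theorem, it is the dual ball of an equivalent norm on $W'$. With that norm, $W'$ is an isometric predual of $W^*$.

By \eqref{eq:split}, we have $F'=F_0\oplus c_0(\Gamma\setminus\Gamma_U)$ and $E'=E_0\oplus c_0(\Gamma\setminus\Gamma_V)$, where $F_0\subset E_0$ are subspaces of the separable space $X_\delta$. Hence $W'$ is isomorphic to $(E_0/F_0)\oplus c_0(J)$. On the other hand, \eqref{eq:dense} shows that countably many functionals separate the points of $W$. No countable family of functionals separates the points of $c_0(\omega_1)$, so that space does not embed into $W$.

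\medskip
(b) Choose $\alpha\in J$. Multiplication by $1-2e_\alpha$ is an involution of $\ell_1(\omega_1)$, and it preserves $U$, $V$ and $G$ by Proposition \ref{pr:main}(ii). It therefore induces a linear involution $T$ of $W^*$ that preserves $B_{W^*}$, so $T$ is a surjective isometry. It fixes every point of $Q(U_0)$, and so by \eqref{eq:dense} it would be the identity if it were weak$^*$ continuous. But $TQe_\alpha=-Qe_\alpha$, and $Qe_\alpha\neq 0$ because $e_\alpha\notin V$.

\medskip
(c) Here we may take $E=X$, $F=\set{0}$ and $G=B_{W^*}$. As $\set{r_n:n<\omega}$ is dense in the Cantor set, for each $\beta\in\Gamma$ there is an infinite set $I_\beta\subset\omega$ such that $I_\beta\setminus N(\beta,k)$ is finite for all $k$. Any two of these sets have finite intersection. For $Z\subset\Gamma$, define
$$
v_\beta^Z=\begin{cases}
u_\beta &\text{if $\beta<\delta$,} \\
e_\beta+\one_{I_\beta} &\text{if $\beta\in Z$,} \\
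e_\beta &\text{if $\beta\in\Gamma\setminus Z$.}
\end{cases}
$$
It follows from (A1) that $e_n\in S_\omega$ for all $n<\omega$, so $v^Z$ is admissible. By Proposition \ref{pr:main}(iii) and the bipolar theorem, each space $Y_Z=X_{v^Z}$ is isomorphic to an isometric predual of $W^*$.

Let $R:\ell_\infty(\omega_1)\to\ell_\infty$ be the restriction to $\omega$. We claim that, for $\beta\in\Gamma$,
$$
\one_{I_\beta}\in R(Y_Z) \quad\text{if and only if}\quad \beta\in Z .
$$
If $\beta\in Z$ then $\one_{I_\beta}=Rv_\beta^Z$. If $\beta\notin Z$, then every generator $v_\alpha^Z$ vanishes at all but finitely many points of $I_\beta$. This is Lemma \ref{lm:basic}(ii) for $\alpha<\delta$, and it is clear for $\alpha\in\Gamma$. So every element of $Y_Z$ tends to $0$ along $I_\beta$, which proves the claim. In particular, $Z$ is determined by the set $R(Y_Z)$.

Fix $Z_0\subset\Gamma$. If $T:Y_{Z_0}\to Y_Z$ is an isomorphism, then $R(Y_Z)$ is the range of the operator $RT:Y_{Z_0}\to\ell_\infty$. An operator from $Y_{Z_0}$ to $\ell_\infty$ is given by a sequence in $Y_{Z_0}^*=\ell_1(\omega_1)$, so there are only $2^\omega=\omega_1$ of them. Thus $Y_Z$ is isomorphic to $Y_{Z_0}$ for at most $\omega_1$ sets $Z$. As $\Gamma$ has $2^{\omega_1}>\omega_1$ subsets, the spaces $Y_Z$ fall into $2^{\omega_1}$ isomorphism classes.
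\end{proof}

\begin{remark}
\label{rm:CK}
The value $-1$ is needed only for part (b). If $\set{-1,0,1}$ is replaced with $\set{0,1}$ in the definition of $\HH(N)$, in Definition \ref{def:admissible} and in Proposition \ref{pr:main}(ii), the same proofs give a space $X$ satisfying (a) and (c). In that case each $S_\beta$ is closed under products, by induction on $\beta$. Indeed, $u_\beta^2=u_\beta$, and for $w\in S_\beta$ and large $k$ we have $wu_\beta=w(u_\beta-u_\beta^k)$ by Lemma \ref{lm:basic}(ii), which is a product of two elements of $S_\beta$. Thus $X$ is a closed subalgebra of $\ell_\infty(\omega_1)$, and it is isometric to $C_0(\Omega)$ for a locally compact space $\Omega$.
\end{remark}

\section{Proof of Theorem 2}
\label{sec:2}

In this section we do not assume CH, and $X$ is an arbitrary Banach space. We need the following special case of a criterion of Godefroy \cite{Godefroy}. A short proof can be found in \cite[Proposition 3]{AV}.

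\begin{proposition}[\cite{AV,Godefroy}]
\label{pr:criterion}
Suppose that $X$ is the closed linear span of those points of $B_X$ at which the identity map of $B_{X^{**}}$ is weak$^*$-to-norm continuous. Then $X$ is a strongly unique predual.
\end{proposition}

The norm below is a variant of the one used by Godun and Troyanski \cite{GT}, with exposed segments in place of exposed points.

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $(x_i,f_i)_{i\in I}$ be a biorthogonal system with $\abs{I}=\dens X$, $\norm{x_i}=1$ and $\norm{f_i}\leq L$. Choose a family $(d_i)_{i\in I}$ with dense linear span in $X$. Let $y_i$ be a positive multiple of $d_i-f_i(d_i)x_i$ with $\norm{y_i}\leq\frac{1}{2L}$, and let $K_i$ be the segment with endpoints $x_i\pm y_i$. The linear span of $K_i$ contains $d_i$, so the segments together span a dense subset of $X$. Renorm $X$ by taking as its unit ball the closed convex hull of the sets
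\begin{equation}
\label{eq:generators}
\tfrac{1}{2L}B_X , \qquad K_j \ (j\in I) , \qquad -K_j \ (j\in I) ,
\end{equation}
where $B_X$ is the original ball. Their union is bounded, so the new norm is equivalent to the old one. From here on, balls and distances refer to the new norm.

Fix $i\in I$. The functional $f_i$ is equal to $1$ on $K_i$, and it is at most $\frac12$ on all the other sets in \eqref{eq:generators}. Let $R_i$ be the weak$^*$ closed convex hull in $X^{**}$ of those other sets. The set $\conv(K_i\cup R_i)$ is weak$^*$ compact, so it equals $B_{X^{**}}$ by Goldstine's theorem. If $z=(1-t)a+tb$ with $a\in K_i$, $b\in R_i$ and $t\in[0,1]$, then $z(f_i)\leq 1-\frac t2$ and $\norm{z-a}\leq 2t$. Therefore
$$
\dist(z,K_i)\leq 4\,(1-z(f_i)) \qquad\text{for all } z\in B_{X^{**}} .
$$
Hence, if a net in $B_{X^{**}}$ converges weak$^*$ to a point of $K_i$, its distance to $K_i$ tends to $0$. As $K_i$ is norm compact, the net converges in norm. So Proposition \ref{pr:criterion} applies, and the first assertion follows.

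For the second assertion, finite-dimensional spaces are trivial, and in a separable infinite-dimensional space any basic sequence provides the required system. Under Martin's Maximum, every non-separable Banach space has an uncountable biorthogonal system, by Todorcevic's theorem \cite[Corollary 7]{Todorcevic}. Such a system has a bounded subsystem of cardinality $\omega_1$, so the first assertion applies to all spaces of density $\omega_1$.
\end{proof}

\begin{remark}
We do not know whether ZFC alone yields a Banach space, of some larger density, that is not isomorphic to a unique predual. By Theorem \ref{th:2}, such a space could have no bounded biorthogonal system as large as its density. All examples of that phenomenon known to us depend on additional axioms; see \cite{Koszmider} for a survey.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACV} R. J. Aliaga, M. C\'uth and F. Vico, \emph{Lipschitz-free spaces are strongly unique preduals}, preprint (2026), arXiv:2609.24392.

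\bibitem{AV} R. J. Aliaga and F. Vico, \emph{The unique predual problem for Lipschitz spaces, revisited}, preprint (2026), arXiv:2609.00970.

\bibitem{Godefroy} G. Godefroy, \emph{Existence and uniqueness of isometric preduals: a survey}, in: Banach space theory (Iowa City, 1987), Contemp. Math. 85, Amer. Math. Soc., 1989, 131--193.

\bibitem{GT} B. V. Godun and S. L. Troyanski, \emph{Renorming Banach spaces with fundamental biorthogonal system}, in: Banach spaces (M\'erida, 1992), Contemp. Math. 144, Amer. Math. Soc., 1993, 119--126.

\bibitem{GJMMP} A. S. Granero, M. Jim\'enez, A. Montesinos, J. P. Moreno and A. Plichko, \emph{On the Kunen-Shelah properties in Banach spaces}, Studia Math. 157 (2003), 97--120.

\bibitem{Jarosz} K. Jarosz, \emph{Any Banach space has an equivalent norm with trivial isometries}, Israel J. Math. 64 (1988), 49--56.

\bibitem{JM} M. Jim\'enez Sevilla and J. P. Moreno, \emph{Renorming Banach spaces with the Mazur intersection property}, J. Funct. Anal. 144 (1997), 486--504.

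\bibitem{JKR} I. Juh\'asz, K. Kunen and M. E. Rudin, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. 28 (1976), 998--1005.

\bibitem{Koszmider} P. Koszmider, \emph{Some topological invariants and biorthogonal systems in Banach spaces}, arXiv:1209.4332.

\bibitem{LT} J. Lopez-Abad and S. Todorcevic, \emph{Generic Banach spaces and generic simplexes}, J. Funct. Anal. 261 (2011), 300--386.

\bibitem{Negrepontis} S. Negrepontis, \emph{Banach spaces and topology}, in: Handbook of set-theoretic topology, North-Holland, 1984, 1045--1142.

\bibitem{Pfitzner} H. Pfitzner, \emph{Separable L-embedded Banach spaces are unique preduals}, Bull. London Math. Soc. 39 (2007), 1039--1044.

\bibitem{Sakai} S. Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.

\bibitem{Shelah} S. Shelah, \emph{Uncountable constructions for B.A., e.c. groups and Banach spaces}, Israel J. Math. 51 (1985), 273--297.

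\bibitem{Todorcevic} S. Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category methods}, Math. Ann. 335 (2006), 687--715.

\bibitem{Weaver} N. Weaver, \emph{On the unique predual problem for Lipschitz spaces}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 467--473.

\end{thebibliography}

\end{document}
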